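\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}_2(\R)}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Uniform large deviations by rescaling]{Uniform large deviations
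for random two dimensional matrices by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duarte and Klein proved that i.i.d.\ products of finitely many invertible
real $2\times2$ matrices, with distinct Lyapunov exponents, satisfy large
deviation estimates that are locally uniform in the matrices. We give a
short, self-contained proof. Its main step is a diagonal rescaling that
moves every small perturbation of a diagonal cocycle close to a fixed
compact set of quasi-irreducible cocycles. The resulting estimate is
exponential even in the diagonalizable case, where the original one was
sub-exponential. The same rescaling shows that the Lyapunov exponents are
locally H\"older continuous wherever they are distinct.
\end{abstract}

\maketitle

\section{Introduction and statements}\label{intro}

Let $g_0,g_1,\dots$ be independent random matrices, drawn with a common law
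from a finite subset of $\GL$. By a theorem of Furstenberg and Kesten,
$\frac1n\log\norm{g_{n-1}\cdots g_0}$ has an almost sure limit, the top
Lyapunov exponent. A large deviation type (LDT) estimate bounds the
probability of being far from this limit at time $n$. Such an estimate is
most useful when its constants survive a small change of the matrices,
because it then controls the regularity of the exponent.

Under an irreducibility hypothesis, uniform estimates come from a method of
Le Page. Duarte and Klein~\cite{DK} obtained them assuming only that the two
Lyapunov exponents are distinct. The difficulty lies near diagonal matrices,
where the constants in Le Page's method degenerate, and most of~\cite{DK} is
spent measuring this degeneration and making up for it. We show that a change
of coordinates removes it.

\subsection*{A case study}
Let $Z>0$ be a nonconstant random variable with finitely many values and
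$\EE\log Z<0$. For $0<r\le1$, the random matrices
\[
g=\mat{1}{r}{rZ}{Z}\qquad\text{and}\qquad g'=\mat{1}{1}{r^2Z}{Z}
\]
are conjugate by $\operatorname{diag}(1,r)$. The first is the model of
Derrida and Hilhorst~\cite{DH}. As $r\to0$ it becomes diagonal, and the
vertical axis becomes an invariant line on which vectors grow at the smaller
exponent. Such a line is what obstructs Le Page's method. The limit of $g'$
has no such line, so the method applies to $g'$ uniformly for small $r$.

The conjugation is unbounded, and seems to cost $\log(1/r)$ in the logarithm
of the norm. However, it leaves the diagonal entries of every product
unchanged, enlarges the upper right entry and shrinks the lower left one.
Each column of a product of the $g$'s is therefore bounded on one side, with
no loss, by that of the $g'$'s. Together with the opposite rescaling, this
bounds the norm on both sides. Our proof carries out this argument for an
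arbitrary perturbation of diagonal matrices.

\subsection*{The setting}
Fix a probability vector $p=(p_1,\dots,p_k)$ with positive entries. Let
$\Pp=p^{\N}$ be the Bernoulli measure on sequences $x=(x_0,x_1,\dots)$ in
$\{1,\dots,k\}$, and let $T$ be the shift. A \emph{cocycle} is a tuple
$A=(A_1,\dots,A_k)\in\GL^k$. Its iterates are $A^{(0)}=I$ and
\[
A^{(n)}=A^{(n)}(x)=A_{x_{n-1}}\cdots A_{x_0}.
\]
We use the Euclidean norm, with standard basis $e_1,e_2$, and the distance
$d(A,B)=\max_i\norm{A_i-B_i}$. The Lyapunov exponents are the almost sure
limits
\[
L^+(A)=\lim_{n\to\infty}\frac1n\log\norm{A^{(n)}},\qquad
L^-(A)=\lim_{n\to\infty}\frac1n\log\norm{(A^{(n)})^{-1}}^{-1}.
\]
By the law of large numbers,
\begin{equation}\label{det}
L^+(A)+L^-(A)=\sum_i p_i\log\abs{\det A_i}.
\end{equation}
Conjugates $P^{-1}AP$ and transposes $A^\tp$ are formed matrix by matrix.
A cocycle is \emph{diagonalizable} if it has a conjugate, with $P\in\GL$,
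all of whose matrices are diagonal.

\subsection*{Statements}

\begin{definition}
Let $C\ge1$ and $c>0$. A sequence of real random variables $Y_n$ is
\emph{$(C,c)$-sub-Gaussian} if
\[
\Pp\bigl[\,\abs{Y_n}>t\,\bigr]\le C e^{-ct^2/n}
\qquad\text{for all } n\ge1 \text{ and } t>0 .
\]
\end{definition}

\begin{theorem}\label{main}
Let $A\in\GL^k$ satisfy $L^+(A)>L^-(A)$. There are constants $C,c$ and a
neighborhood of $A$ such that, for every $B$ in this neighborhood, the
sequence $\log\norm{B^{(n)}}-nL^+(B)$ is $(C,c)$-sub-Gaussian. That is,
\begin{equation}\label{ldt}
\Pp\left[\,\Bigl|\frac1n\log\norm{B^{(n)}}-L^+(B)\Bigr|>\ep\,\right]
\le Ce^{-c\ep^2n}\qquad\text{for all } n\ge1 \text{ and } \ep>0 .
\end{equation}
\end{theorem}

This contains both assertions of the main theorem of Duarte and
Klein~\cite[Theorem~1.1]{DK}. The right side of~\eqref{ldt} is less than
$e^{-c\ep^2n/2}$ once $n>2\log C/(c\ep^2)$. This is the uniform exponential
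estimate, which they prove for non diagonalizable $A$. With $\ep=n^{-1/4}$,
the right side is less than $e^{-n^{1/3}}$ for all $n$ beyond a threshold
independent of $B$. This is a uniform sub-exponential estimate, which is what
they prove for diagonalizable $A$.

The method also gives the following.

\begin{theorem}\label{holder}
Let $A\in\GL^k$ satisfy $L^+(A)>L^-(A)$. There are $C,\theta>0$ such that
\[
\abs{L^\pm(B)-L^\pm(\tilde B)}\le C\,d(B,\tilde B)^\theta
\]
for all $B,\tilde B$ in a neighborhood of $A$.
\end{theorem}

Near a diagonalizable cocycle, the modulus of continuity obtained
in~\cite{DK} is weak-H\"older. The introduction of that paper asks whether it
can be improved to a uniform H\"older modulus, and Theorem~\ref{holder} shows
that it can.

\subsection*{Related results}
Large deviations and H\"older continuity for strongly irreducible,
contracting products are due to Le Page~\cite{LP82,LP89}. The role of
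invariant subspaces with slow growth was identified by Furstenberg and
Kifer~\cite{FK}, and quasi-irreducibility, which forbids them, appears in
Bougerol~\cite{Bou}. In the quasi-irreducible case, uniform LDT estimates are
proved in~\cite{DKbook,DKcbm}, and Baraviera and Duarte~\cite{BD} give a
short proof of H\"older continuity.

Without irreducibility, continuity of the exponents is due to Bocker-Neto and
Viana~\cite{BV} in dimension two and to Avila, Eskin and Viana~\cite{AEV} in
general. At a compactly supported law with simple top exponent,
\emph{pointwise} H\"older continuity was proved by Tall and Viana~\cite{TV}
in dimension two, by Barreto, S\'anchez, Tall and Viana~\cite{BSTV} when the
maximal slow invariant subspace has dimension at most one, and by
Barrientos~\cite{Bar} in general. Barrientos and Malicet prove local H\"older
continuity under a hypothesis they call almost-irreducibility~\cite{BM1}.
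They also prove a bound of the form~\eqref{ldt}, for small $\ep$ and in any
dimension, for a \emph{fixed} law with simple top exponent~\cite{BM2}. We
know of no earlier proof, other than that of~\cite{DK}, of a uniform LDT
estimate at the scale $\ep=n^{-a}$ near a general diagonalizable cocycle.

Several ideas below are borrowed. The reduction in Section~\ref{reduction} is
that of~\cite{DK}, with transposes in place of inverses. Section~\ref{qi}
reproves a known result by known means: Le Page's contraction on average,
followed by the martingale decomposition that Benoist and Quint~\cite{BQ} use
for the central limit theorem and Aoun and Sert~\cite{AS} use for
concentration inequalities. Magnifying the projective coordinate near an
invariant line is the starting point of~\cite{DH} (see also~\cite{GGG}), and
a conjugation to a fixed scale also occurs in~\cite{Bar}. What we believe to
be new is in Section~\ref{rescaling}: one compact family of quasi-irreducible
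cocycles serves all perturbations, and estimates pass back from it without
loss.

\subsection*{The proof structure}
Section~\ref{reduction} shows that, up to transposition and conjugation, $A$
is quasi-irreducible or diagonal. Section~\ref{qi} treats the first case, and
gives the estimate for each vector as well as for the norm.
Section~\ref{rescaling} traps the norms of a perturbed diagonal cocycle
between quantities to which Section~\ref{qi} applies with fixed constants.
This step replaces the irreducibility measurements, the prison break, the
quantitative spectral perturbation theory and the bridging argument
of~\cite[Sections~3--6]{DK}. The theorems are deduced in
Section~\ref{proofs}.

Beyond basic probability and linear algebra, we use two classical results.

\smallskip
\noindent\emph{Oseledets' theorem} (see~\cite{Viana}). If $L^+(A)>L^-(A)$,
there is a measurable family of lines $E^-(x)\subset\R^2$ such that, for
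almost every $x$ and every $v\neq0$, the sequence
$\frac1n\log\norm{A^{(n)}(x)v}$ tends to $L^-(A)$ if $v\in E^-(x)$ and to
$L^+(A)$ otherwise.

\smallskip
\noindent\emph{Azuma's inequality}~\cite{Azuma}. If $(M_n)_{n\ge0}$ is a
martingale with $\abs{M_{n+1}-M_n}\le K$ for all $n$, then $M_n-M_0$ is
$(2,1/(2K^2))$-sub-Gaussian.

\smallskip
Constants may change from line to line. They depend on $A$ and $p$, but never
on the perturbation $B$, the time $n$ or a vector $v$.

\section{Reduction to two cases}\label{reduction}

\begin{remark}\label{stable}
Suppose that $\abs{Y_n}\le K+\max_{1\le j\le m}\abs{Y_{j,n}}$, where each
sequence $(Y_{j,n})_n$ is $(C,c)$-sub-Gaussian. Then $Y_n$ is
$(mCe^{cK^2},c/4)$-sub-Gaussian. For $t\ge2K$ this is the union bound at
level $t/2$, and for $t<2K$ the claimed bound is at least $1$.
\end{remark}

\begin{lemma}\label{symmetry}
Let $B$ be a cocycle and let $P\in\GL$.
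\begin{enumerate}
\item[(a)] $\log\norm{(P^{-1}BP)^{(n)}}$ and $\log\norm{B^{(n)}}$ differ by
at most $\log(\norm{P}\norm{P^{-1}})$.
\item[(b)] $\norm{(B^\tp)^{(n)}}$ and $\norm{B^{(n)}}$ have the same law.
\end{enumerate}
In particular, $B$, $P^{-1}BP$ and $B^\tp$ have the same exponents.
\end{lemma}

\begin{proof}
We have $(P^{-1}BP)^{(n)}=P^{-1}B^{(n)}P$ and
$(B^\tp)^{(n)}=(B_{x_0}\cdots B_{x_{n-1}})^\tp$, and reversing
$(x_0,\dots,x_{n-1})$ preserves its law. This gives (a), (b) and the equality
of the top exponents. For $L^-$ use~\eqref{det}.
\end{proof}

A line $\ell\subset\R^2$ is \emph{invariant} under $A$ if $A_i\ell=\ell$ for
all $i$. If $a_i$ is the eigenvalue of $A_i$ on $\ell$, we call
$\sum_ip_i\log\abs{a_i}$ the \emph{exponent of $\ell$}. It is the almost sure
growth rate of the vectors of $\ell$, so it equals $L^+(A)$ or $L^-(A)$. (This
is Oseledets' theorem if the exponents are distinct, and follows from their
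definition otherwise.) By~\eqref{det}, if the $A_i$ are all upper triangular
or all lower triangular, with diagonal entries $a_i,d_i$, then
\begin{equation}\label{triangular}
\{L^+(A),L^-(A)\}
=\Bigl\{\sum_ip_i\log\abs{a_i},\ \sum_ip_i\log\abs{d_i}\Bigr\}.
\end{equation}

\begin{definition}
A cocycle $A$ is \emph{quasi-irreducible} if it has no invariant line of
exponent less than $L^+(A)$. We write $\Qc$ for the set of quasi-irreducible
cocycles with $L^+>L^-$.
\end{definition}

\begin{lemma}\label{dichotomy}
If $L^+(A)>L^-(A)$, then $A\in\Qc$, or $A^\tp\in\Qc$, or $A$ is
diagonalizable.
\end{lemma}

\begin{proof}
If the first two alternatives fail, then $A$ has an invariant line $\ell$ and
$A^\tp$ has an invariant line $\ell'$, both of exponent $L^-(A)$. If $A_i^\tp$
has eigenvalue $d_i$ on $\ell'$, then $A_i$ preserves $(\ell')^\perp$ and has
eigenvalue $(\det A_i)/d_i$ there. By~\eqref{det}, the exponent of
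$(\ell')^\perp$ is $L^+(A)$. So $\ell$ and $(\ell')^\perp$ are two different
invariant lines of $A$.
\end{proof}

\section{LDT for quasi-irreducible cocycles}\label{qi}

Throughout this section $A\in\Qc$ is fixed.

\begin{proposition}\label{qi-ldt}
There are constants $C,c$ and a neighborhood $\Nc$ of $A$ such that, for all
$B\in\Nc$ and all unit vectors $v$, the sequences
\[
\log\norm{B^{(n)}v}-nL^+(B)\qquad\text{and}\qquad
\log\norm{B^{(n)}}-nL^+(B)
\]
are $(C,c)$-sub-Gaussian.
\end{proposition}

We need two lemmas.

\begin{lemma}\label{atoms}
For every line $\ell$ we have $\Pp[E^-=\ell]=0$.
\end{lemma}

\begin{proof}
Put $q(\ell)=\Pp[E^-=\ell]$. If $q$ is not identically zero, then it attains
a positive maximum at some line $\ell$, because its values sum to at most
$1$. The description of $E^-$ by growth rates gives
$A^{(n)}(x)E^-(x)=E^-(T^nx)$ almost surely. Since $T^nx$ is independent of
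$x_0,\dots,x_{n-1}$,
\[
\Pp[E^-=\ell\mid x_0,\dots,x_{n-1}]=q(A^{(n)}\ell).
\]
The right side is at most $q(\ell)$ and has mean $q(\ell)$, so it equals
$q(\ell)$. Thus the event $[E^-=\ell]$ is independent of every cylinder set,
hence of itself, and $q(\ell)=1$. Taking $n=1$ we get $q(A_i\ell)=1$, and so
$A_i\ell=\ell$, for all $i$. Then $\ell$ is an invariant line of exponent
$L^-(A)$, contrary to $A\in\Qc$.
\end{proof}

For $g\in\GL$ and nonzero vectors $u,v$ put
\[
\rho(u,v)=\frac{\abs{\det(u,v)}}{\norm u\norm v}=\abs{\sin\angle(u,v)},
\qquad
J(g,v)=\frac{\abs{\det g}\,\norm v^2}{\norm{gv}^2}.
\]
Then $J(g'g,v)=J(g',gv)\,J(g,v)$ and
\begin{equation}\label{distortion}
J(g,u)\,J(g,v)\,\rho(u,v)^2=\rho(gu,gv)^2\le1 .
\end{equation}

\begin{lemma}\label{contraction}
There are $C<\infty$, $\sigma\in(0,1)$ and a compact neighborhood
$\Nc\subset\GL^k$ of $A$ such that
\[
\EE\,\rho(B^{(n)}u,B^{(n)}v)\le C\sigma^n
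\qquad\text{for all } B\in\Nc,\ u,v\neq0,\ n\ge0 .
\]
\end{lemma}

\begin{proof}
We claim that there is $m\ge1$ with $\EE\log J(A^{(m)},v)<0$ for all unit
vectors $v$. If not, choose unit vectors $v_n$ with
$\EE\log J(A^{(n)},v_n)\ge0$, and pass to a subsequence along which
$v_n\to v$. Let $w=w(x)$ span $E^-(x)$. By Lemma~\ref{atoms}, $\rho(v,w)>0$
almost surely. So by~\eqref{distortion} and~\eqref{det}, almost surely along
the subsequence,
\[
\frac1n\log J(A^{(n)},v_n)\le-\frac1n\log J(A^{(n)},w)-\frac2n\log\rho(v_n,w)
\longrightarrow L^-(A)-L^+(A)<0 .
\]
The left side is uniformly bounded, so Fatou's lemma contradicts the choice
of $v_n$.

By the claim and compactness, there are $\gamma,K>0$ and a compact
neighborhood $\Nc$ of $A$ such that, for all $B\in\Nc$ and $v\ne0$,
\[
\EE\log J(B^{(m)},v)\le-\gamma\qquad\text{and}\qquad
\abs{\log J(B^{(j)},v)}\le K\quad(0\le j\le m).
\]
Since $e^y\le1+y+y^2$ for $\abs y\le1$, we can fix a small $\alpha\in(0,1]$
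with
\[
\EE\,J(B^{(m)},v)^\alpha\le1-\alpha\gamma+\alpha^2K^2<1 .
\]
By independence and the multiplicativity of $J$, the sequence
$\sup_v\EE\,J(B^{(n)},v)^\alpha$ is submultiplicative. It is therefore at
most $C\sigma^n$, with $C$ and $\sigma<1$ independent of $B\in\Nc$. Finally,
\eqref{distortion} and $\rho\le1$ give
\[
\rho(gu,gv)\le\rho(gu,gv)^\alpha\le\bigl(J(g,u)J(g,v)\bigr)^{\alpha/2}
\le\tfrac12\bigl(J(g,u)^\alpha+J(g,v)^\alpha\bigr).
\]
Put $g=B^{(n)}$ and take expectations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{qi-ldt}]
Fix $B\in\Nc$, and define functions on the projective line by
\[
\varphi_0(v)=\sum_ip_i\log\frac{\norm{B_iv}}{\norm v},\qquad
\varphi_n(v)=\EE\,\varphi_0(B^{(n)}v).
\]
Conditioning on $x_0$ gives $\varphi_{n+1}(v)=\sum_ip_i\varphi_n(B_iv)$, so
the intervals $[\min\varphi_n,\max\varphi_n]$ are nested. Since $\varphi_0$
is smooth in $(B,v)$, it is bounded and $\rho$-Lipschitz, uniformly in
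$B\in\Nc$. By Lemma~\ref{contraction}, the $n$-th interval has length at most
$C\sigma^n$. The common point $\lambda$ of the intervals thus satisfies
$\abs\lambda\le C$ and
\begin{equation}\label{rate}
\abs{\varphi_n(v)-\lambda}\le C\sigma^n
\qquad\text{for all } v\ne0 \text{ and } n\ge0 .
\end{equation}
Hence $h=\sum_{n\ge0}(\varphi_n-\lambda)$ satisfies $\abs h\le C$ and
$\sum_ip_ih(B_iv)=h(v)-\varphi_0(v)+\lambda$. This identity says that, for
each unit vector $v$,
\[
M_n=\log\norm{B^{(n)}v}-n\lambda+h(B^{(n)}v)
\]
is a martingale. Its increments are bounded uniformly in $B$ and $v$. By
Azuma's inequality and Remark~\ref{stable},
$\log\norm{B^{(n)}v}-n\lambda$ is sub-Gaussian with uniform constants. So is
$\log\norm{B^{(n)}}-n\lambda$, by the same remark, because
$\max_j\norm{ge_j}\le\norm g\le2\max_j\norm{ge_j}$. In particular
$\frac1n\log\norm{B^{(n)}}\to\lambda$ in probability, so $\lambda=L^+(B)$.
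\end{proof}

\section{The rescaling argument}\label{rescaling}

In this section $A_i=\operatorname{diag}(\bar a_i,\bar d_i)$ and
$L^+(A)>L^-(A)$. By~\eqref{triangular}, after exchanging the axes and
relabeling the symbols if necessary,
\begin{equation}\label{order}
\sum_ip_i\log\abs{\bar a_i}>\sum_ip_i\log\abs{\bar d_i}
\qquad\text{and}\qquad\abs{\bar a_1}>\abs{\bar d_1}.
\end{equation}
We assume $k\ge2$. This loses nothing, since a single matrix can be listed
twice with weights $\frac12,\frac12$. Consider the nonempty compact sets
\[
S=\bigl\{(b_i)\in\R^k:\ b_1=0,\ \max_i\abs{b_i}=1\bigr\},\qquad
\Kc=\left\{\left(\mat{\bar a_i}{b_i}{0}{\bar d_i}\right)_{i=1}^k:\
(b_i)\in S\right\}.
\]

\begin{lemma}\label{compact}
We have $\Kc\subset\Qc$. Consequently, there is $\delta\in(0,1)$ such that
the conclusion of Proposition~\ref{qi-ldt} holds, with the same constants
$C,c$, for all cocycles within distance $\delta$ of $\Kc$.
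\end{lemma}

\begin{proof}
By~\eqref{triangular} and~\eqref{order}, a cocycle in $\Kc$ has distinct
exponents, and $\R e_1$ is an invariant line of exponent $L^+$. Its first
matrix is diagonal with distinct eigenvalues, so the only other possible
invariant line is $\R e_2$. That line is not invariant, because some
$b_i\neq0$. Thus $\Kc\subset\Qc$. Now cover $\Kc$ by the interiors of
finitely many of the neighborhoods given by Proposition~\ref{qi-ldt}.
\end{proof}

Call a cocycle $B$ \emph{normalized} if $B_1$ is diagonal and $d(B,A)\le1$.
For such a $B$, let $r$ be the largest absolute value of an upper right entry
of the $B_i$, and let $s$ be the same for the lower left entries. Then
$0\le r,s\le d(B,A)\le1$, and we can write
\begin{equation}\label{form}
B_i=\mat{a_i}{rb_i}{sc_i}{d_i}\qquad\text{with } (b_i),(c_i)\in S .
\end{equation}
If $r=0$ we take any $(b_i)\in S$, and if $s=0$ any $(c_i)\in S$. Define two
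rescaled cocycles by
\[
B'_i=\mat{a_i}{b_i}{rsc_i}{d_i},\qquad
B''_i=\mat{a_i}{rsb_i}{c_i}{d_i}.
\]
These matrices are invertible, since they have the same determinant as $B_i$.

\begin{lemma}\label{sandwich}
Let $B$ be normalized. Then:
\begin{enumerate}
\item[(a)] $B'$ and $(B'')^\tp$ lie within distance $2\,d(B,A)$ of $\Kc$;
\item[(b)] $L^+(B')=L^+(B'')=L^+(B)$;
\item[(c)] for every $n$ and every $x$,
\[
\norm{(B')^{(n)}e_1}\le\norm{B^{(n)}}
\le\norm{(B')^{(n)}}+\norm{(B'')^{(n)}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Compare $B'$ with the element of $\Kc$ given by $(b_i)$, and $(B'')^\tp$
with the one given by $(c_i)$. Each difference consists of a diagonal part of
norm at most $d(B,A)$ and a lower left entry of size at most $rs\le d(B,A)$.

(b) If $rs>0$, the three cocycles are conjugate by diagonal matrices. If
$rs=0$, they are triangular with the same diagonal entries,
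and~\eqref{triangular} applies.

(c) In the identity
\[
\mat{a_i}{rb_i}{sc_i}{d_i}\mat{a}{rb}{sc}{d}
=\mat{a_ia+rs\,b_ic}{r\,(a_ib+b_id)}{s\,(c_ia+d_ic)}{rs\,c_ib+d_id},
\]
the new values of $a,b,c,d$ depend on $(r,s)$ only through the product $rs$.
The cocycles $B'$ and $B''$ arise from~\eqref{form} on replacing $(r,s)$ by
$(1,rs)$ and by $(rs,1)$. By induction on $n$, there are thus numbers
$a,b,c,d$, depending on $n$ and $x$, such that
\[
B^{(n)}=\mat{a}{rb}{sc}{d},\qquad
(B')^{(n)}=\mat{a}{b}{rsc}{d},\qquad
(B'')^{(n)}=\mat{a}{rsb}{c}{d}.
\]
Since $r,s\in[0,1]$, comparing columns gives
\[
\norm{(B')^{(n)}e_1}\le\norm{B^{(n)}e_1}\le\norm{(B'')^{(n)}e_1},\qquad
\norm{B^{(n)}e_2}\le\norm{(B')^{(n)}e_2}.
\]
It remains to use $\norm{ge_1}\le\norm g\le\norm{ge_1}+\norm{ge_2}$.
\end{proof}

Finally, every cocycle near $A$ can be normalized by a bounded conjugation.

\begin{lemma}\label{normalize}
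There is a smooth map $B\mapsto P_B\in\GL$, defined near $A$, such that
$P_A=I$ and $P_B^{-1}BP_B$ is normalized.
\end{lemma}

\begin{proof}
The eigenvalues of $A_1$ are real and simple. So for $B$ near $A$, the matrix
$B_1$ has real eigenvectors that depend smoothly on $B_1$ and equal $e_1,e_2$
at $B=A$. Take them as the columns of $P_B$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

By Lemma~\ref{symmetry} and Remark~\ref{stable}, neither theorem is affected
when $A$ is replaced by its transpose or by a conjugate. By
Lemma~\ref{dichotomy}, we may therefore assume that either $A\in\Qc$, or $A$
is diagonal as in Section~\ref{rescaling}.

\begin{proof}[Proof of Theorem~\ref{main}]
If $A\in\Qc$, apply Proposition~\ref{qi-ldt}. Let $A$ be diagonal, and let
$\delta$ be given by Lemma~\ref{compact}. Near $A$, passing from $B$ to
$P_B^{-1}BP_B$ preserves $L^+$ and changes $\log\norm{B^{(n)}}$ by a
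uniformly bounded amount. By Remark~\ref{stable}, it is thus enough to treat
normalized cocycles $B$ with $d(B,A)<\delta/2$.

Put $L=L^+(B)$. Parts (a) and (b) of Lemma~\ref{sandwich}, together with
Lemma~\ref{compact}, show that
\[
\log\norm{(B')^{(n)}e_1}-nL,\qquad
\log\norm{(B')^{(n)}}-nL,\qquad
\log\norm{(B'')^{(n)}}-nL
\]
are sub-Gaussian with constants independent of $B$. For the third sequence we
have also used Lemma~\ref{symmetry}(b). By Lemma~\ref{sandwich}(c), the
quantity $\bigl|\log\norm{B^{(n)}}-nL\bigr|$ is at most $\log2$ plus the
largest of their absolute values. Remark~\ref{stable} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holder}]
By~\eqref{det} it suffices to consider $L^+$. Take distinct $B,\tilde B$ near
$A$, with $\ep:=d(B,\tilde B)\le1$.

Suppose first that $A\in\Qc$. Inequality~\eqref{rate} with $v=e_1$ reads
\[
\bigl|\,\EE\log\norm{B^{(n+1)}e_1}-\EE\log\norm{B^{(n)}e_1}-L^+(B)\bigr|
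\le C\sigma^n,
\]
and the same holds for $\tilde B$. Let $\Lambda\ge2$ bound the norms of the
matrices of all cocycles in $\Nc$, and of their inverses. Then
$\norm{B^{(n)}-\tilde B^{(n)}}\le n\Lambda^{n-1}\ep$, while
$\norm{B^{(n)}e_1}$ and $\norm{\tilde B^{(n)}e_1}$ are at least
$\Lambda^{-n}$. Hence
\[
\abs{L^+(B)-L^+(\tilde B)}\le C(\sigma^n+\Lambda^{3n}\ep)
\qquad\text{for all } n\ge0 .
\]
Choosing $n=\lfloor\log(1/\ep)/(6\log\Lambda)\rfloor$ gives a H\"older bound.

Now let $A$ be diagonal. By the first case and the compactness of
$\Kc\subset\Qc$, there are $\delta',\theta\in(0,1]$ such that $L^+$ is
$\theta$-H\"older on the $\delta'$-neighborhood $\mathcal U$ of $\Kc$. The
map $B\mapsto P_B^{-1}BP_B$ is Lipschitz near $A$ and preserves $L^+$, so we
may assume that $B$ and $\tilde B$ are normalized and at distance less than
$\delta'/2$ from $A$. By Lemma~\ref{sandwich}, $B'$ and $\tilde B'$ lie in
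$\mathcal U$, and it suffices to prove
\begin{equation}\label{goal}
\abs{L^+(B')-L^+(\tilde B')}\le C\ep^{\theta/2}.
\end{equation}

Write $B$ and $\tilde B$ as in~\eqref{form}, say with $r\ge\tilde r$. Their
corresponding entries differ by at most $\ep$, so $r-\tilde r\le\ep$. It
follows that the diagonal entries of $B'$ and $\tilde B'$ differ by at most
$\ep$, and the lower left entries by at most $2\ep$. For the upper right
entries,
\[
r\abs{b_i-\tilde b_i}\le\abs{rb_i-\tilde r\tilde b_i}+(r-\tilde r)\le2\ep .
\]
If $r\ge\sqrt\ep$, then $d(B',\tilde B')\le C\sqrt\ep$, which
gives~\eqref{goal}. If $r<\sqrt\ep$, replace the lower left entries of $B'$
and $\tilde B'$ by zero. This moves each cocycle by at most $\sqrt\ep$ and
keeps it in $\mathcal U$, so it changes each top exponent by at most
$C\ep^{\theta/2}$. By~\eqref{triangular}, the top exponents of the two
resulting triangular cocycles differ by at most $C\ep$. So~\eqref{goal} holds
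in this case too.
\end{proof}

\end{document}
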